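\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HI}{H^\infty}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\js}{\langle s\rangle}
\newcommand{\BIP}{\mathrm{BIP}}
\newcommand{\Norm}[1]{\Bigl\Vert#1\Bigr\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rad}{Rad}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[The Kriegler--Weis spectral multiplier theorem]
{A short proof of the Kriegler--Weis\\ spectral multiplier theorem}
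\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $0$-sectorial operator with a bounded $\HI$ calculus on a Banach
space with Pisier's property $(\alpha)$. Kriegler and Weis showed that
$R$-bounds for the semigroup, the wave operators or the imaginary powers of $A$
yield an $R$-bounded H\"ormander calculus, with a loss of $\frac12+\epsilon$
derivatives, and conversely. We give a short proof of this theorem which uses
no square functions, no type or cotype and no auxiliary functional calculus.
It rests on the observation that $R$-bounds for holomorphic functions of $A$,
if uniform under dilations, pass to weak$^*$ limits taken on the half-line alone.
\end{abstract}

\maketitle

\section{Introduction}

By H\"ormander's multiplier theorem \cite{Ho}, $f(-\Delta)$ is bounded on
$L^q(\R^d)$, $1<q<\infty$, whenever
\[
\|f\|_{\Hor^\beta_2}=\sup_{t>0}\|\phi f(t\cdot)\|_{W^\beta_2(\R)}<\infty
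\]
for some $\beta>\frac d2$. Here $\phi\in C_c^\infty(0,\infty)$ is a fixed
non-zero function. For other operators $A$, such theorems are often derived from
estimates for the complex time semigroup or the imaginary powers, see e.g.\
\cite{Du,Me}. Kriegler and Weis \cite{KW} turned this method into a theorem on
$0$-sectorial operators on Banach spaces. For $\alpha\ge0$, consider the sets
\begin{align}
&\bigl\{(\tfrac\pi2-|\theta|)^\alpha \exp(-te^{i\theta}A):\ t>0,\
 |\theta|<\tfrac\pi2\bigr\},\tag*{$(S)_\alpha$}\\
&\bigl\{(1+|s|A)^{-\alpha}e^{isA}:\ s\in\R\bigr\},\tag*{$(W)_\alpha$}\\
&\bigl\{(1+|s|)^{-\alpha}A^{is}:\ s\in\R\bigr\}.\tag*{$(\BIP)_\alpha$}
\end{align}
The purpose of this paper is to give a short proof of their main result,
\cite[Theorem 1.1]{KW}.

\begin{thm}\label{thm-main}
Let $X$ be a Banach space with property $(\alpha)$, for instance $X=L^q(U)$ with
$1<q<\infty$. Let $A$ be a $0$-sectorial operator on $X$ with a bounded
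$\HI(\Sigma_\omega)$ calculus for some $\omega\in(0,\pi)$.
\begin{enumerate}
\item Suppose that $(S)_\alpha$ or $(\BIP)_\alpha$ is $R$-bounded, or that
$\omega<\frac\pi2$ and $(W)_\alpha$ is $R$-bounded. Then $A$ has an $R$-bounded
$\Hor^\beta_2$ calculus for every $\beta>\alpha+\frac12$. That is, the
holomorphic calculus extends to a homomorphism $\Hor^\beta_2\to B(X)$, and
$\{f(A):\|f\|_{\Hor^\beta_2}\le1\}$ is $R$-bounded.
\item If $A$ has an $R$-bounded $\Hor^\beta_2$ calculus for some
$\beta>\frac12$, then all three sets are $R$-bounded for every $\alpha\ge\beta$.
\end{enumerate}
\end{thm}

In \cite{KW} the set $(\BIP)_\alpha$ is defined with exponent $\alpha+\epsilon$,
for arbitrary $\epsilon>0$, and (2) is stated for it with $\alpha>\beta$. That
version follows at once from the one above.

The original proof of (1) converts the $R$-bounds into square function estimates
in spaces of $\gamma$-radonifying operators \cite{KaW2,VW}. It returns to
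$R$-bounds by a theorem of Le Merdy and Haak--Kunstmann \cite{LM,HK}, and for the
semigroup it then appeals to the characterizations in \cite{KW2}. Dyadic pieces
are summed by a Paley--Littlewood norm equivalence and off-diagonal estimates,
and they are given a meaning by an auxiliary unbounded calculus. Square functions
are also the basis of Kriegler's related work \cite{Kr}. An extension of the
theory to operators of positive angle is due to Haase and Pannasch \cite{HP}.

We replace this machinery by three steps.
\begin{enumerate}
\item[(a)] By Fourier inversion, a compactly supported multiplier is an
absolutely convex average of the functions that occur in $(S)_\alpha$ or in
$(\BIP)_\alpha$. The half derivative is lost here, in the Cauchy--Schwarz
inequality.
\item[(b)] Dividing a dyadic partition of unity by $\rho^2$, where
$\rho(\lambda)=\lambda(1+\lambda)^{-2}$, we write
\[
f(\lambda)=\sum_{n\in\Z}\rho(2^{-n}\lambda)\,g_n(2^{-n}\lambda)\,\rho(2^{-n}\lambda)
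\]
with $\supp g_n\subset[\frac12,2]$. Sums of this shape are estimated by a single
randomization, and there are no off-diagonal terms.
\item[(c)] The identities in (a) and (b) hold only for $\lambda>0$, whereas the
holomorphic calculus needs identities on a sector. Lemma \ref{lem-halfline} shows
that for $R$-bounds this makes no difference. So we never have to define
$g_n(A)$ or prove a representation formula for it.
\end{enumerate}
The wave operators are reduced to the semigroup. From the theory of sectorial
operators we use only the algebraic rules of the holomorphic calculus and the
convergence lemma.

Several ingredients are borrowed. The inversion formulas in (a) are classical
and are used in \cite{KW}, where absolutely convex averages also serve to treat
Bochner--Riesz means. The randomization in (b) is the one behind the
operator-valued calculus of Kalton and Weis \cite{KaW}, and Lemma \ref{lem-KaW} is
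theirs. Smoothing with an entire kernel in the variable $\log\lambda$ is a
standard device, see \cite{CDMY} and \cite[Lemma 3.5]{KW}. The reduction of the
wave operators and the proof of (2) are shortened forms of
\cite[Proposition 7.5 and Lemma 3.9]{KW}. What is new, as far as we know, is
Lemma \ref{lem-halfline} and the resulting route through (a) and (b).

The article is organized as follows. Section \ref{sec-R} contains the
randomization argument. In Section \ref{sec-calculus} we recall the two
functional calculi and prove the lemma needed for (c). Section \ref{sec-local}
carries out (b), and Section \ref{sec-proof} completes the proof of
Theorem \ref{thm-main}. Section \ref{sec-variants}, which is not needed for that
theorem, derives the further sufficient conditions of
\cite[Theorems 6.1, 7.1 and 7.4]{KW} by the same method.

\section{Sums of $R$-bounded operators}\label{sec-R}

Let $\epsilon_j$, $\epsilon_n'$, $\epsilon_{jn}$ be independent random signs. The
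$R$-bound $R(\tau)$ of a set $\tau\subset B(X)$ is the least $C\in[0,\infty]$
such that
\[
\E\Norm{\sum_j\epsilon_jT_jx_j}\le C\,\E\Norm{\sum_j\epsilon_jx_j}
\]
for all finite families $T_j\in\tau$, $x_j\in X$. The set is $R$-bounded if
$R(\tau)<\infty$. The $R$-bound is subadditive for sums of sets and
submultiplicative for products. It is unchanged by taking the strong closure, and
at most doubled by taking the absolutely convex hull \cite[Section 2]{KuW}. By the
triangle inequality, if $\mu$ is a fixed probability measure and
$R(\tau_u)\le C$ for every $u$, then the strong integrals satisfy
\begin{equation}\label{eq-average}
R\Bigl(\Bigl\{\int T(u)\,d\mu(u):\ T(u)\in\tau_u\text{ for all }u\Bigr\}\Bigr)\le C.
\end{equation}
The space $X$ has property $(\alpha)$ if
$\E\E'\|\sum\epsilon_j\epsilon_n'x_{jn}\|$ and $\E\|\sum\epsilon_{jn}x_{jn}\|$ are
equivalent, with a constant $C_X$, for all finite families $(x_{jn})$ in $X$.

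\begin{lem}\label{lem-sums}
Let $\tau\subset B(X)$ be $R$-bounded, and let $S_n\in B(X)$ satisfy
$\|\sum_{|n|\le N}\pm S_n\|\le M$ for all $N$ and all signs. Then
\[
\tau'=\Bigl\{\sum_{|n|\le N}S_nT_nS_n:\ N\ge0,\ T_n\in\tau\Bigr\}
\]
is bounded in norm by $M^2R(\tau)$. If $X$ has property $(\alpha)$, then
$R(\tau')\le C_X^2M^2R(\tau)$.
\end{lem}

\begin{proof}
We may assume that $0\in\tau$. Then finitely many elements of $\tau'$ can be
written as $V_j=\sum_{|n|\le N}S_nT_{jn}S_n$ with a common $N$. Put
$U=\sum_{|n|\le N}\epsilon_n'S_n$. Then $\|U\|\le M$ and
$V_j=\E'\,U\sum_n\epsilon_n'T_{jn}S_n$. Hence
\begin{align*}
\E\Norm{\sum_j\epsilon_jV_jx_j}
&\le M\,\E\E'\Norm{\sum_{j,n}\epsilon_j\epsilon_n'T_{jn}S_nx_j}
\le C_X^2MR(\tau)\,\E\E'\Norm{\sum_{j,n}\epsilon_j\epsilon_n'S_nx_j}\\
&=C_X^2MR(\tau)\,\E\E'\Norm{U\sum_j\epsilon_jx_j}
\le C_X^2M^2R(\tau)\,\E\Norm{\sum_j\epsilon_jx_j}.
\end{align*}
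In the second inequality we passed to the signs $\epsilon_{jn}$ and back. If there
is only one index $j$, this is unnecessary and the factor $C_X^2$ disappears.
\end{proof}

\section{The holomorphic and the H\"ormander calculus}\label{sec-calculus}

\subsection{Sectorial operators}

Write $\R_+=(0,\infty)$ and $\Sigma_\delta=\{z\ne0:|\arg z|<\delta\}$ for
$0<\delta\le\pi$. Throughout, $A$ is $0$-sectorial: it is closed with dense domain
and dense range, its spectrum lies in $[0,\infty)$, and $z(z-A)^{-1}$ is bounded
outside each $\overline{\Sigma_\delta}$. Let
\[
\cA=\bigcup_{0<\delta<\pi}\HI(\Sigma_\delta),
\]
viewed as a subalgebra of $L^\infty(\R_+)$ by restriction. The holomorphic
calculus \cite{CDMY,Ha} assigns a closed operator $f(A)$ to each $f\in\cA$, and
$f(t\cdot)(A)=f(tA)$ for $t>0$. The functions for which $f(A)$ is bounded form an
algebra, on which $f\mapsto f(A)$ is a homomorphism. The functions $e^{-z\lambda}$,
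$\operatorname{Re}z>0$, and $\lambda^{is}$ give the analytic semigroup and the
imaginary powers. The $\HI(\Sigma_\omega)$ calculus is bounded if
$\|f(A)\|\lesssim\|f\|_{\HI(\Sigma_\omega)}$ for all $f\in\HI(\Sigma_\omega)$.
We write $\cF(A)=\{f(A):f\in\cF\}$. A bound for a set of operators always includes
the assertion that they belong to $B(X)$.

We use McIntosh's convergence lemma, \cite[Lemma 2.1]{CDMY} or
\cite[Proposition 5.1.4]{Ha}:
\begin{itemize}
\item[(CL)] If $(f_j)$ is bounded in $\HI(\Sigma_\delta)$, $f_j\to f$ pointwise on
$\Sigma_\delta$ and $\sup_j\|f_j(A)\|<\infty$, then $f(A)\in B(X)$ and
$f_j(A)\to f(A)$ strongly.
\end{itemize}
Applied to Riemann sums, it allows us to integrate. Let $\mu$ be a finite measure
on an interval, let $u\mapsto f_u(z)$ be continuous for each $z\in\Sigma_\delta$,
and let $\|f_u\|_{\HI(\Sigma_\delta)}$ and $\|f_u(A)\|$ be bounded. Then
\begin{equation}\label{eq-integral}
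\Bigl(\int f_u\,d\mu(u)\Bigr)(A)x=\int f_u(A)x\,d\mu(u)\qquad(x\in X).
\end{equation}

\subsection{Limits on the half-line}

For $\sigma>0$ let $G_\sigma(u)=(\sigma\sqrt\pi)^{-1}e^{-u^2/\sigma^2}$, and for
$f\in L^\infty(\R_+)$ put
\begin{equation}\label{eq-P1}
P_\sigma f(z)=\int_0^\infty G_\sigma(\log z-\log t)f(t)\,\frac{dt}t
\qquad(z\in\Sigma_\pi).
\end{equation}
Since $|G_\sigma(u+iv)|=e^{v^2/\sigma^2}G_\sigma(u)$, the operator $P_\sigma$ is
bounded from $L^\infty(\R_+)$ to $\HI(\Sigma_\pi)$, and $f\mapsto P_\sigma f(z)$ is
weak$^*$ continuous for each $z$. For $z>0$ a substitution gives
\begin{equation}\label{eq-P2}
P_\sigma f(z)=\int_\R G_\sigma(u)f(e^{-u}z)\,du.
\end{equation}
If $f\in\HI(\Sigma_\delta)$, then \eqref{eq-P2} holds on $\Sigma_\delta$ by the
identity theorem. In this case $P_\sigma f\to f$ boundedly and pointwise on
$\Sigma_\delta$ as $\sigma\to0$.

From now on a bar over a set of functions denotes its weak$^*$ closure in
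$L^\infty(\R_+)$.

\begin{lem}\label{lem-halfline}
Let $\cF\subset\cA$ be bounded in $L^\infty(\R_+)$. Then
\[
R\bigl(\{f(A):\ f\in\overline\cF\cap\cA\}\bigr)\le\sup_{t>0}R(\cF(tA)).
\]
The same holds with uniform norm bounds in place of $R$-bounds.
\end{lem}

\begin{proof}
Let the right hand side be $C<\infty$, and fix $\sigma>0$. For $f\in\cF$,
\eqref{eq-P2} and \eqref{eq-integral} give
\[
(P_\sigma f)(A)x=\int_\R G_\sigma(u)f(e^{-u}A)x\,du.
\]
So $R((P_\sigma\cF)(A))\le C$ by \eqref{eq-average}.

Bounded subsets of $L^\infty(\R_+)$ are weak$^*$ metrizable, so each
$f\in\overline\cF$ is the weak$^*$ limit of a sequence $f_j\in\cF$. By
\eqref{eq-P1}, $P_\sigma f_j\to P_\sigma f$ boundedly and pointwise on
$\Sigma_\pi$. By (CL), $(P_\sigma f_j)(A)\to(P_\sigma f)(A)$ strongly. Hence
$R((P_\sigma\overline\cF)(A))\le C$ for each $\sigma$.

Finally, if $f\in\overline\cF\cap\cA$, then $(P_\sigma f)(A)\to f(A)$ strongly as
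$\sigma\to0$, again by (CL). Letting $\sigma\to0$ in the inequality that defines
the $R$-bound proves the claim. For norm bounds, argue with one function at a time.
\end{proof}

\subsection{H\"ormander classes}

Let $1<r<\infty$ and $\beta>\frac1r$; only $r=2$ is needed for
Theorem \ref{thm-main}. We use the following textbook properties of the Bessel
potential space $W^\beta_r=W^\beta_r(\R)$, see \cite[Chapter 2]{Tr}. It is an
algebra of bounded H\"older continuous functions. Smooth multipliers and smooth
changes of variable act boundedly on its elements with support in a fixed compact
interval. Moreover,
\begin{equation}\label{eq-interpolation}
\|g\|_{W^\gamma_r}\lesssim\|g\|_{L^r}^{1-\gamma/\beta}\,
\|g\|_{W^\beta_r}^{\gamma/\beta}\qquad(0<\gamma<\beta).
\end{equation}
Let $\Hor^\beta_r$ be the space of functions on $\R_+$ for which the dilation
invariant norm $\|f\|_{\Hor^\beta_r}=\sup_{t>0}\|\phi f(t\cdot)\|_{W^\beta_r}$ is
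finite. The properties just listed show that it is a Banach algebra, that another
$\phi$ gives an equivalent norm, and that $f\circ\exp$ is bounded and uniformly
continuous for $f\in\Hor^\beta_r$. By Cauchy's estimates, $\cA\subset\Hor^\beta_r$.

\begin{defi}
$A$ has a bounded (resp.\ $R$-bounded) $\Hor^\beta_r$ calculus if the holomorphic
calculus on $\cA$ extends to a homomorphism $\Hor^\beta_r\to B(X)$ which maps the
unit ball to a bounded (resp.\ $R$-bounded) set.
\end{defi}

\begin{lem}\label{lem-extension}
Let $\gamma>\frac1r$, and suppose that
$\{f(A):f\in\HI(\Sigma_\pi),\ \|f\|_{\Hor^\gamma_r}\le1\}$ is $R$-bounded. Then so
is $\{f(A):f\in\cA,\ \|f\|_{\Hor^\gamma_r}\le1\}$, and $A$ has an $R$-bounded
$\Hor^\beta_r$ calculus for every $\beta>\gamma$. The same holds with ``bounded''
in place of ``$R$-bounded''.
\end{lem}

\begin{proof}
By \eqref{eq-P2}, $P_\sigma$ is a contraction on $\Hor^\gamma_r$ and on
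$\Hor^\beta_r$. So the first claim follows from (CL), applied to
$P_\sigma f\to f$. By continuity, the homomorphism and its $R$-bound extend to the
closure of $\cA$ in $\Hor^\gamma_r$. This closure contains $\Hor^\beta_r$. Indeed,
for $f\in\Hor^\beta_r$ the functions $P_\sigma f$ are bounded in $\Hor^\beta_r$ and
converge to $f$ uniformly on $\R_+$, so they converge in $\Hor^\gamma_r$ by
\eqref{eq-interpolation}.
\end{proof}

In \cite[Definition 3.8]{KW} the calculus is defined by the estimate alone, for
functions that are bounded and holomorphic on every sector. Our proof of
Theorem \ref{thm-main}(2) uses only the estimate on $\cA$. By
Lemma \ref{lem-extension}, it therefore applies with either definition.

\section{Localization}\label{sec-local}

For the rest of the paper, $A$ has a bounded $\HI(\Sigma_\omega)$ calculus with
$\omega\in(0,\pi)$. Let $\psi$ be holomorphic on $\Sigma_\omega$ with
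$|\psi(\lambda)|\lesssim\min(|\lambda|,|\lambda|^{-1})^{1/4}$, for example
$\psi=\rho$. Then $\sum_n|\psi(2^{-n}\lambda)|$ is bounded on $\Sigma_\omega$, and
therefore
\begin{equation}\label{eq-unconditional}
\Norm{\sum_{|n|\le N}\pm\psi(2^{-n}tA)}\le M
\end{equation}
for all $N$, all $t>0$ and all signs.

\begin{prop}\label{prop-local}
Let $\gamma>\frac1r$, and let $\cK\subset\cA$ be absolutely convex and bounded in
$L^\infty(\R_+)$. Assume that
\begin{enumerate}
\item[(i)] $\sup_{t>0}R(\{k(2^ntA):k\in\cK,\ n\in\Z\})<\infty$;
\item[(ii)] for some $C>0$, every $g$ with $\supp g\subset[\frac12,2]$ and
$\|g\|_{W^\gamma_r}\le1$ belongs to $C\,\overline\cK$.
\end{enumerate}
Then $A$ has a bounded $\Hor^\beta_r$ calculus for every $\beta>\gamma$. It is
$R$-bounded if $X$ has property $(\alpha)$.
\end{prop}

\begin{proof}
Choose $0\le\varphi\in C_c^\infty(\R_+)$ with support in $[\frac12,2]$ and
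$\sum_{n\in\Z}\varphi(2^{-n}\lambda)=1$ on $\R_+$. For $f\in\cA$ with
$\|f\|_{\Hor^\gamma_r}\le1$ put $g_n=\varphi\rho^{-2}f(2^n\cdot)$. Then
\begin{equation}\label{eq-decomposition}
f(\lambda)=\sum_{n\in\Z}\rho(2^{-n}\lambda)^2g_n(2^{-n}\lambda)\qquad(\lambda>0),
\end{equation}
and $\|g_n\|_{W^\gamma_r}\lesssim1$. After multiplying $\cK$ by a constant
independent of $f$, we have $g_n\in\overline\cK$ for all $n$, by (ii). Let
\[
\cF=\Bigl\{\sum_{|n|\le N}\rho(2^{-n}\cdot)^2k_n(2^{-n}\cdot):\
N\ge0,\ k_n\in\cK\Bigr\}\subset\cA.
\]
This set is bounded in $L^\infty(\R_+)$. Each of the sums depends weak$^*$
continuously on the $k_n$, so the partial sums of \eqref{eq-decomposition} lie in
$\overline\cF$. They converge boundedly and pointwise, so $f\in\overline\cF$.

Now apply Lemma \ref{lem-sums} with $S_n=\rho(2^{-n}tA)$ and
$T_n=k_n(2^{-n}tA)$. By \eqref{eq-unconditional} and (i), the sets $\cF(tA)$ are
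bounded uniformly in $t$, and they are uniformly $R$-bounded if $X$ has property
$(\alpha)$. By Lemma \ref{lem-halfline} the same is true of
$\{f(A):f\in\cA,\ \|f\|_{\Hor^\gamma_r}\le1\}$. Lemma \ref{lem-extension} finishes
the proof.
\end{proof}

\section{The three operator families and the $\Hor^\beta_2$ calculus}\label{sec-proof}

In this section $X$ has property $(\alpha)$, and we prove Theorem \ref{thm-main}.

\subsection{Semigroup and imaginary powers}\label{subsec-S}

Let $\js=(1+s^2)^{1/2}$. We treat both cases together, with the notation
\begin{equation}\label{eq-ks}
\begin{aligned}
k_s(\lambda)&=\js^{-\alpha}e^{-(1-is)\lambda},&
\quad\tilde g(u)&=e^ug(u)&&\quad\text{for }(S)_\alpha,\\
k_s(\lambda)&=\js^{-\alpha}\lambda^{is},&
\quad\tilde g(u)&=g(e^u)&&\quad\text{for }(\BIP)_\alpha.
\end{aligned}
\end{equation}
Here $g$ is supported in $[\frac12,2]$ and extended by zero to $\R$. If
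$\theta=\arg(1-is)$, then $\js^{-1}=\cos\theta\cong\frac\pi2-|\theta|$. Also
$|t^{is}|=1$ for $t>0$. So in both cases the set in question is $R$-bounded if and
only if
\begin{equation}\label{eq-hyp}
\{k_s(tA):\ s\in\R,\ t>0\}\text{ is $R$-bounded.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}(1) for $(S)_\alpha$ and $(\BIP)_\alpha$]
Fix $\gamma\in(\alpha+\frac12,\beta)$, and let $\cK$ be the absolutely convex hull
of the functions $k_s$. It lies in the unit ball of $L^\infty(\R_+)$, and
\eqref{eq-hyp} gives condition (i) of Proposition \ref{prop-local}. Let
$\supp g\subset[\frac12,2]$ and $\|g\|_{W^\gamma_2}\le1$. Fourier inversion for
$\tilde g$ gives
\begin{equation}\label{eq-Fourier}
g(\lambda)=\int_\R c(s)k_s(\lambda)\,ds\quad(\lambda>0),\qquad
c(s)=\frac1{2\pi}\js^\alpha\,\widehat{\tilde g}(s),
\end{equation}
where, by the Cauchy--Schwarz inequality,
\[
\|c\|_{L^1}\lesssim\|\js^{\alpha-\gamma}\|_{L^2}\,\|\tilde g\|_{W^\gamma_2}\le C.
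\]
By Fubini's theorem, $|\int gv|\le C\sup_{k\in\cK}|\int kv|$ for all
$v\in L^1(\R_+)$. Thus $g\in C\,\overline\cK$ by the bipolar theorem. This is
condition (ii), and Proposition \ref{prop-local} applies.
\end{proof}

\subsection{Wave operators}

Let $w_s(\lambda)=(1+|s|\lambda)^{-\alpha}e^{is\lambda}$. As in \cite{KW}, the
statement that $W_s=(1+|s|A)^{-\alpha}e^{isA}$ is bounded means that there is
$W_s\in B(X)$ with
\begin{equation}\label{eq-wave}
W_se^{-A}=(w_se^{-\cdot})(A).
\end{equation}
This determines $W_s$, because $e^{-A}$ has dense range. Indeed, if $x'$
annihilates the range, then $\langle e^{-tA}x,x'\rangle$ vanishes for $t\ge1$,
hence for all $t>0$ by analyticity, and so $x'=0$.

We need the following result from \cite[Theorem 5.3]{KaW}. We include the proof,
which is immediate from Lemma \ref{lem-sums}.

\begin{lem}\label{lem-KaW}
For $\nu\in(\omega,\pi)$, the set $\{h(A):\|h\|_{\HI(\Sigma_\nu)}\le1\}$ is
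$R$-bounded.
\end{lem}

\begin{proof}
Fix $\theta\in(\omega,\nu)$. The functions
$\psi_\pm(\lambda)=\lambda^{1/4}(1-e^{\mp i\theta}\lambda)^{-1/2}$ satisfy
\eqref{eq-unconditional}. Cauchy's formula for $z\mapsto h(z)\lambda^{1/2}z^{-1/2}$
on $\partial\Sigma_\theta$ gives, with constants $|c_\pm|=\frac1{2\pi}$,
\[
h(\lambda)=\sum_\pm c_\pm\int_0^\infty h(te^{\pm i\theta})\,
\psi_\pm(\lambda/t)^2\,\frac{dt}t\qquad(\lambda\in\Sigma_\omega).
\]
By (CL) and \eqref{eq-integral}, $h(A)$ is the strong limit of
\[
\sum_\pm c_\pm\int_1^2\sum_{|n|\le N}h(2^nte^{\pm i\theta})\,
\psi_\pm(2^{-n}t^{-1}A)^2\,\frac{dt}t.
\]
Apply Lemma \ref{lem-sums} with $\tau=\{zI:|z|\le1\}$, and then \eqref{eq-average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1) for $(W)_\alpha$]
Fix $\nu\in(\omega,\frac\pi2)$. The functions
$h_s(\lambda)=\js^{-\alpha}(1+|s|\lambda)^\alpha e^{-\lambda}$ are dominated on
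$\Sigma_\nu$ by $(1+|\lambda|)^\alpha e^{-|\lambda|\cos\nu}$. So
$\{h_s(tA):s\in\R,\ t>0\}$ is $R$-bounded by Lemma \ref{lem-KaW}. Moreover,
\begin{equation}\label{eq-factor}
\js^{-\alpha}e^{-t(1-is)A}=W_{ts}\,h_s(tA),
\end{equation}
since by \eqref{eq-wave} both sides agree on the range of $e^{-A}$. Hence
$(S)_\alpha$ is $R$-bounded, and Subsection \ref{subsec-S} applies.
\end{proof}

\subsection{The converse}

The following argument works for $\Hor^\beta_r$ with any $1<r<\infty$.

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Fix an integer $m>\beta$. By Leibniz' rule and \eqref{eq-interpolation}, for
$N\ge1$ and $B,t>0$,
\[
|\lambda^jf^{(j)}(\lambda)|\lesssim BN^j\quad(0\le j\le m,\ \lambda\in t\supp\phi)
\quad\Longrightarrow\quad\|\phi f(t\cdot)\|_{W^\beta_r}\lesssim BN^\beta.
\]
Both functions $k_s$ in \eqref{eq-ks} satisfy
$|\lambda^jk_s^{(j)}(\lambda)|\lesssim\js^{j-\alpha}$, so we may take $N=\js$ and
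$B=N^{-\alpha}$. Similarly
$|\lambda^jw_s^{(j)}(\lambda)|\lesssim(1+|s|\lambda)^{j-\alpha}$, so for $w_s$ we
may take $N=1+|s|t$ and $B=N^{-\alpha}$. As $\alpha\ge\beta$, the functions $k_s$
and $w_s$ form a bounded subset of $\Hor^\beta_r$. Dilation invariance of the norm
now gives \eqref{eq-hyp}, so $(S)_\alpha$ and $(\BIP)_\alpha$ are $R$-bounded.

Since $\Hor^\beta_r$ is an algebra, the functions $w_se^{-\kappa\cdot}\in\cA$,
$\kappa>0$, are also uniformly bounded in it. So the operators
$V_{s,\kappa}=(w_se^{-\kappa\cdot})(A)$ form an $R$-bounded set. As $\kappa\to0$,
\[
V_{s,\kappa}e^{-A}=e^{-\kappa A}(w_se^{-\cdot})(A)\longrightarrow(w_se^{-\cdot})(A)
\quad\text{strongly.}
\]
Since $e^{-A}$ has dense range, $V_{s,\kappa}$ converges strongly to an operator
$W_s$ satisfying \eqref{eq-wave}. Thus $(W)_\alpha$ lies in the strong closure of
an $R$-bounded set.
\end{proof}

\section{Weaker assumptions on the operator families}\label{sec-variants}

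The other sufficient conditions in \cite[Theorems 6.1, 7.1 and 7.4]{KW} follow from
Proposition \ref{prop-local} with a different choice of $\cK$. Only here do type,
cotype and Gaussian sums appear, and we use them as in \cite{KW}. A set $\tau$ is
semi-$R$-bounded if
$\E\|\sum_l\epsilon_la_lT_lx\|\lesssim\|(a_l)\|_{\ell^2}\|x\|$ for $T_l\in\tau$,
$a_l\in\C$ and $x\in X$.

\begin{thm}\label{thm-variants}
Let $A$ be $0$-sectorial with a bounded $\HI(\Sigma_\omega)$ calculus, and let
$\alpha\ge0$.
\begin{enumerate}
\item Let $X$ have type $p$ and cotype $q$, and let $r\in(1,2]$ with
$\frac1r>\frac1p-\frac1q$. Suppose that for one of the two families in
\eqref{eq-ks},
\begin{equation}\label{eq-dyadic}
\sup_{s\in\R,\,t>0}R(\{k_s(2^ntA):\ n\in\Z\})<\infty.
\end{equation}
Then $A$ has a bounded $\Hor^\beta_r$ calculus for $\beta>\alpha+\frac1r$, which is
$R$-bounded if $X$ has property $(\alpha)$.
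\item If $X$ has property $(\alpha)$ and $(\BIP)_\alpha$ is semi-$R$-bounded, then
$A$ has an $R$-bounded $\Hor^\beta_2$ calculus for $\beta>\alpha+\frac12$.
\end{enumerate}
\end{thm}

For the imaginary powers, \eqref{eq-dyadic} just says that
$\|A^{is}\|\lesssim\js^\alpha$. For the semigroup, \eqref{eq-factor} shows that it
follows from $\sup_sR(\{W_{2^ns}:n\in\Z\})<\infty$ when $\omega<\frac\pi2$ and $X$
has property $(\alpha)$.

\begin{proof}
In (2) put $r=2$. Fix $\gamma\in(\alpha+\frac1r,\beta)$, so that
$a(s)=\js^{\alpha-\gamma}$ belongs to $L^r(\R)$. Let
\[
\cK=\Bigl\{\int_\R b(s)a(s)k_s\,ds:\ b\in C_c(\R),\ \|b\|_{L^{r'}}\le1\Bigr\}.
\]
This is an absolutely convex subset of $\cA$, bounded in $L^\infty(\R_+)$. In
\eqref{eq-Fourier} we have $\|c/a\|_{L^{r'}}\lesssim\|g\|_{W^\gamma_r}$ by the
Hausdorff--Young inequality. As $C_c(\R)$ is dense in $L^{r'}$, condition (ii) of
Proposition \ref{prop-local} holds. It remains to check (i). By
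\eqref{eq-integral}, the operators in (i) are strong integrals of the
$k_s(2^ntA)$.

(1) We use a result of Hyt\"onen and Veraar
\cite[Proposition 4.1, Remark 4.2]{HV}: if $Y$ has type $p$ and cotype $q$,
$\frac1r>\frac1p-\frac1q$, and $T:\R\to B(Y)$ is strongly measurable with
$\|T(s)\|\lesssim a(s)$, then $\{\int b(s)T(s)\,ds:\|b\|_{L^{r'}}\le1\}$ has
$R$-bound $\lesssim\|a\|_{L^r}$. Let $Y=\Rad(X)$ be the closed span of the vectors
$\epsilon_n'x$ in the $X$-valued $L^2$ space. It has type $p$ and cotype $q$. For
fixed $t$ put
\[
T(s)\sum_n\epsilon_n'x_n=a(s)\sum_n\epsilon_n'k_s(2^ntA)x_n.
\]
Then $\|T(s)\|\lesssim a(s)$ uniformly in $t$, by \eqref{eq-dyadic} and the
Kahane--Khintchine inequality. Testing the resulting $R$-bound on vectors
$\epsilon'_{n_j}x_j$ gives (i), because $(\epsilon_j\epsilon'_{n_j})_j$ is again a
sequence of independent random signs.

(2) Here $\cK$ is dilation invariant, so we must show that $\cK(A)$ is
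$R$-bounded. Passing to Riemann sums, it suffices to consider operators
$V_j=\sum_lb_{jl}a_lT_l$ with $T_l=k_{s_l}(A)$, $\sum_l|a_l|^2\le1$ and
$\sum_l|b_{jl}|^2\le1$ for each $j$. Property $(\alpha)$ implies finite cotype, so
sums with random signs are equivalent to sums with independent standard Gaussian
variables $\xi_j$, $\xi_{jl}$. The expected norm of a Gaussian sum does not increase
when a matrix of norm at most one on $\ell^2$ is applied to its coefficients (see
\cite[Chapters 6 and 7]{HNVW} for these facts). Therefore
\begin{align*}
\E\Norm{\sum_j\epsilon_jV_jx_j}
&\lesssim\E\Norm{\sum_j\xi_j\sum_lb_{jl}a_lT_lx_j}
\le\E\Norm{\sum_{j,l}\xi_{jl}a_lT_lx_j}\\
&\lesssim\E\E'\Norm{\sum_l\epsilon_l'a_lT_l\sum_j\epsilon_jx_j}
\lesssim\E\Norm{\sum_j\epsilon_jx_j},
\end{align*}
where the last two steps use property $(\alpha)$ and semi-$R$-boundedness. This is
the argument of \cite{LM,HK}, written for finite sums.
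\end{proof}

\end{document}
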